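# Sharp inequalities for the complex orientations of plane real algebraic curves of odd degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complex orientation splits the real components of a separating plane curve of degree $2k+1$ into two classes, of cardinalities $a$ and $b$. Orevkov proved that $|a-b|\le (k-1)^2$. We add the inequality $(2a-1)b\ge k(k+1)/2$, which bounds $a$ and $b$ from below where Orevkov's bounds are void, and we prove a converse. This determines all pairs with $\max(a,b)\ge k(k+1)/2$ that occur for non-maximal curves. The number of pairs allowed by the restrictions is of order $k^4$, and we realize all but $O(k^2)$ of them. A further inequality excludes some of the remaining ones.

## 1. Introduction

Throughout, $A$ is a non-singular real algebraic curve in $\mathbb{CP}^2$ of degree $2k+1$, $k\ge1$, and of genus $g=k(2k-1)$. We assume that $A$ is *separating*: its real locus $\mathbb RA$ cuts it into two halves. Either half induces a *complex orientation* on $\mathbb RA$. The real locus consists of a pseudo-line $J$ and $l=g-2s$ ovals.

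An oval is *even* or *odd* according to the parity of the number of ovals around it. It is *positive* if it is homologous to $-2J$ in the Möbius band that it bounds, and *negative* otherwise. As in [10], the numbers of even and odd ovals of each sign are denoted by $\Lambda^{\rm p}_\pm$ and $\Lambda^{\rm n}_\pm$. We put
$$a=\Lambda^{\rm p}_++\Lambda^{\rm n}_-+1,\qquad b=\Lambda^{\rm n}_++\Lambda^{\rm p}_-,\qquad N=\frac{k(k+1)}2 .$$
Thus $a+b=l+1$. The classical theorems of Harnack, Klein and Rokhlin–Mishachev give
$$a+b\le g+1,\qquad a+b\equiv k+1 \pmod 2,\qquad b\equiv N \pmod 2. \tag{1}$$
Orevkov [10, Theorem 1.1] proved that $a\ge N-s$ and $b\ge N-s$, or equivalently
$$|a-b|\le (k-1)^2. \tag{2}$$
These lower bounds say nothing when $l\le k^2-2k$, which is about half of the range of $l$. Their sharpness is discussed in [10, Remark 1.9] for $s=0$ and for $k\le3$. Our first theorem gives bounds for every $l$ and shows that they are almost always the best possible.

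**Theorem 1.1.** *We have*
$$(2a-1)\,b\ge N. \tag{3}$$
*Consequently, with $\rho=l+\frac12-\sqrt{(l+\frac12)^2-2N}$,*
$$a\ge\max\Big(N-s,\ \frac{\rho+1}2\Big),\qquad b\ge\max\Big(N-s,\ \frac\rho2\Big). \tag{4}$$
*Round the right-hand sides up to integers of the parities prescribed by (1), and let $l\equiv k \pmod 2$. Then each of the two bounds is attained for every $l$ with $N<l\le g$, and for all but $O(k^{3/2})$ values of $l$ with $k\le l\le N$.*

For $k\ge5$, the range $l>N$ contains every $l$ for which $N-s$ is positive.

The sharpness comes from a converse statement. Call a pair of positive integers $(a,b)$ *admissible* if it satisfies (1)–(3), and *realizable* if it comes from a curve $A$ of degree $2k+1$. Put
$$d=\min(2a-1,\,2b).$$
By (3), an admissible pair satisfies $\max(a,b)\ge N/d$.

**Theorem 1.2.** *An admissible pair with $a+b<g+1$ is realizable provided that*
$$\max(a,b)\ge N\qquad\text{or}\qquad \max(a,b)\ge N/d+20k .$$

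One might expect every admissible pair to be realizable. This is false, because of one more restriction.

**Theorem 1.3.** *If $A$ has $l=k+2t$ ovals and $d\le k$, then*
$$t\,\big(d+t+\lceil k/3\rceil-1\big)\ \ge\ \frac{(k-d)(k-d+1)}2. \tag{5}$$

**Corollary 1.4.** *For $k=60v$, the pair $(a,b)=(46v+1,\,20v)$ is admissible and not realizable. Hence the term $20k$ in Theorem 1.2 cannot be replaced by $k/60$.*

Indeed, here $d=40v$, $t=3v$ and $N/d=45v+\frac34$. The left-hand side of (5) is less than $189v^2$, and the right-hand side exceeds $200v^2$. A smaller admissible pair excluded by (5) is $(2,7)$ in degree $13$.

**Remark 1.5.** Two sets of admissible pairs are not fully decided here, each of cardinality $O(k^2)$. The first consists of the pairs with $\max(a,b)<\min(N,\,N/d+20k)$. The second consists of the pairs with $a+b=g+1$ ($M$-curves), of which we realize only the two extreme ones, already known from [10, Remark 1.9].

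Inequalities (3) and (5) are proved in §4. The construction is described in §5 and applied in §6.

## 2. Earlier restrictions and constructions

Orevkov's proof of (2) combines Abel's theorem with Gabard's bound [3] on the degree of a separating morphism. We use (2) as a known result. His method has since been applied to separating morphisms themselves, for example in [6] and [8].

Inequality (3) is an elementary consequence of the Rokhlin–Mishachev formula [9, 11], and it refines Rokhlin's bound $l\ge k$. We write this formula in terms of the index function, following Viro [12]. Inequality (5) comes from applying it to the union of $A$ and a conic. A related formula, with a line in place of the conic, is proved in [13].

Our curves are obtained by Hilbert's method [4] of adding the same ellipse repeatedly. In [10, §5] this method is used to produce $M$-curves with extremal $a$. Separating curves with any allowed number of ovals are constructed by Harnack's method in [6]. What we add is a way of placing the intersection points with the ellipse that controls $a$ and $b$ independently.

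## 3. Some properties of the index function

Lift the oriented curve $\mathbb RA$ to $S^2$. The *index* $\varphi$ is the locally constant function on the complement which grows by $1$ when the curve is crossed from right to left and satisfies $\varphi(-x)=-\varphi(x)$. The *level* of a component of the lifted curve is the mean of the two adjacent values of $\varphi$. The preimage $\tilde J$ of $J$ has level $0$, so all levels are integers.

An oval $O$ has two lifts, of opposite levels. Let $j(O)$ be the level of the lift on entering which $\varphi$ grows. These definitions apply to any oriented union of disjoint ovals and a pseudo-line.

**Lemma 3.1.** (a) *The curve has $a$ components of even level and $b$ components of odd level.*

(b) $\sum_O j(O)=N$.

(c) *If $D=\max_O j(O)$, then there are ovals $O_1,\dots,O_D$ with $j(O_\lambda)=\lambda$.*

*Proof.* Put $\epsilon(O)=1$ for negative ovals and $\epsilon(O)=-1$ for positive ones. In the disk to the left of $\tilde J$, the index equals $\frac12$ near the boundary and changes by $\epsilon(O)$ on entering the lift of $O$. Hence
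$$j(O)=\frac{1+\epsilon(O)}2+\sum_{O'\text{ around }O}\epsilon(O)\epsilon(O').$$
This gives (a). Summing over $O$ turns (b) into the Rokhlin–Mishachev formula
$$\Lambda_+-\Lambda_-+2(\Pi_+-\Pi_-)=l-k(k+1),$$
where $\Lambda_\pm$ counts the ovals with $\epsilon=\mp1$ and $\Pi_\pm$ counts the nested pairs with $\epsilon\epsilon'=\mp1$.

For (c), go from $\tilde J$ to a region of index $D+\frac12$, always entering ovals and never leaving them. For each $\lambda=1,\dots,D$, the index passes at some moment from $\lambda-\frac12$ to $\lambda+\frac12$. ∎

We need two known facts. Let $B$ be a nodal curve of degree $2k+1$ which is a union of non-singular separating curves. Choose a half of each of them, and let $\Gamma$ be the smoothing of $\mathbb RB$ that respects the resulting orientations.

**(P)** *Suppose that no chosen half meets a non-chosen half at a non-real node. Then a small non-singular real perturbation of $B$ with real locus $\Gamma$ is separating, and $\Gamma$ carries its complex orientation* ([2], [7], [11, §3.7]). A half of the new curve consists of the chosen halves, joined by a band at each real node and by a tube at each non-real node where they meet.

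**(R)** *In all cases, $\sum_{O\subset\Gamma}j(O)\le N$.* This follows from Rokhlin's formula for nodal curves ([14], [12], [5, Theorem 3.3]): the difference counts the conjugate pairs of nodes violating the hypothesis of (P).

We use (R) only for two curves with a common real point. Smoothing the real nodes alone, by Brusotti's theorem, reduces this case to that of an irreducible curve.

## 4. Proof of the inequalities

*Proof of (3) and (4).* By Lemma 3.1(a,c), we have $a\ge\lfloor D/2\rfloor+1$ and $b\ge\lceil D/2\rceil$, that is, $D\le d$. Since $(2a-1)+2b=2l+1$, we also have $d\le l$. Therefore
$$2N\le D(D+1)+2(l-D)D=D(2l+1-D)\le d(2l+1-d)=(2a-1)\cdot 2b .$$
This is (3). It shows that $l\ge k$ and $d\ge\rho$, and (4) follows with the help of (2). ∎

For $\lambda\in\mathbb Z$, let $\Omega_\lambda\subset S^2$ be the closure of $\{\varphi>\lambda\}$. Its components disjoint from $\tilde J$ correspond, via their outer boundaries, to the ovals with $j=\lambda$. For $\lambda\ge1$, its inner boundaries correspond to the ovals with $j=-\lambda$. Thus
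$$\sum_O j(O)=\sum_{\lambda\ge1}\lambda\,\chi(\Omega_\lambda). \tag{6}$$

**Lemma 4.1.** *Let $C$ be a non-singular real conic which is transverse to $A$ and meets $J$. Let $K\subset S^2$ be a lift of the closed disk bounded by $\mathbb RC$, and put $\kappa_\lambda=\chi(\Omega_\lambda\cap K)$. Then*
$$\sum_{\lambda\ge0}\kappa_\lambda+\sum_{\lambda<0}(\kappa_\lambda-1)\le k+1. \tag{7}$$

*Proof.* Orient $C$ so that adding it raises the index by $1$ on $K$, and smooth $\mathbb RA\cup\mathbb RC$. Near $K$, the set $\Omega_\lambda$ is replaced by $\Omega_\lambda\cup(\Omega_{\lambda-1}\cap K)$ with rounded corners. This adds $\kappa_{\lambda-1}-\kappa_\lambda$ to $\chi(\Omega_\lambda)$. Near $-K$, the same happens to the complementary set $-\Omega_{-\lambda}$, which adds $\kappa_{-\lambda}-\kappa_{-\lambda-1}$ to $\chi(\Omega_\lambda)$.

Summation by parts shows that (6) grows by the left-hand side of (7). By (R), it grows by at most $\frac12(k+1)(k+2)-N=k+1$. ∎

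*Proof of Theorem 1.3.* Call the ovals other than $O_1,\dots,O_D$ *extra*. There are $l-D\ge2t$ of them. Let $e_\lambda$ be the number of extra ovals with $j=\lambda$, so that $\Omega_\lambda$ has $e_\lambda+1$ components for $\lambda\le D$. Put $\mu=\lceil k/3\rceil+t-1$. We claim that at least $t$ extra ovals have $j\le\mu$.

This is clear if $D\le\mu$, or if $e_\lambda>0$ for all $t$ integers $\lambda\in[k/3,\mu]$. Otherwise, $\Omega_\nu$ is non-empty and connected for some integer $\nu\in[k/3,\mu]$.

Suppose that the convex hull of $\Omega_\nu$ in $\mathbb R^3$ contains $0$. By Fenchel's theorem [1] on convex hulls of connected sets, $0$ is a convex combination of three points of $\Omega_\nu$. No two of them are antipodal, so they lie on a great circle and alternate on it with their antipodes. The corresponding line meets $A$ at least $3(2\nu+1)>2k+1$ times, counted with multiplicities, which is impossible.

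So $\Omega_\nu$ lies in an open hemisphere. It therefore lies in the interior of a disk $K$ as in Lemma 4.1, chosen close to that hemisphere. For $\nu\le\lambda\le D$, the set $\Omega_\lambda\cap K$ has $e_\lambda+1$ components, and for $\lambda<\nu$ it has at least one.

The holes of $\Omega_\lambda\cap K$ are the components of $-\Omega_{-\lambda}$ lying in the interior of $K$. Since $-\Omega_\nu$ is disjoint from $K$, there are none if $-\lambda\ge\nu$, and at most $e_{-\lambda}$ otherwise. Hence (7) gives
$$k+1\ \ge\ D+1+\sum_{\lambda\ge\nu}e_\lambda-\sum_{\lambda<\nu}e_\lambda\ =\ l+1-2\sum_{\lambda<\nu}e_\lambda ,$$
which proves the claim.

Now Lemma 3.1(b) yields
$$N\le \tfrac12D(D+1)+(l-D-t)D+t\mu=\tfrac12D(2k+1-D)+t(D+\mu).$$
The right-hand side increases with $D$ for $D\le k$. Replacing $D$ by $d$, we obtain (5). ∎

## 5. Hilbert's construction with prescribed levels

Fix $k$ and the circle $C=\{q=0\}$, where $q=z_1^2+z_2^2-z_0^2$. We identify it with its lift to $z_0>0$. We construct separating curves $A_i$ of degree $2i+1$, $i_0\le i\le k$, each crossing $C$ at $4i+2$ real points. The curve $A_{i+1}$ is a perturbation of $A_i\cup C$, and the orientation of $C$ is reversed after each step. The *stage* $i$ is called *integral* if $k-i$ is even, and *half-integral* otherwise.

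Adding $C$ changes the index by $\pm1$ inside $C$ and preserves it outside. Let $\varepsilon$ be this change at the last step. Define $\psi_i$ to be the index of $A_i$ at integral stages, and the index plus $\varepsilon/2$ at half-integral ones. Then $\psi_{i+1}=\psi_i+\frac12$ on one side of $C$, which we call *upper*, and $\psi_{i+1}=\psi_i-\frac12$ on the other, *lower*, side. The two sides exchange these roles at each step.

From now on, levels at stage $i$ are measured by $\psi_i$. An arc of level $\lambda$ has final level $\lceil\lambda\rceil$ if it lies on the upper side, and $\lfloor\lambda\rfloor$ if it lies on the lower side.

The *height* of an arc of $\mathbb RC\setminus A_i$ is the value of $\psi_i$ on it. The arc is a *peak* if it is higher than its neighbours, a *valley* if it is lower, and a *slope* otherwise.

**Lemma 5.1.** *Let $R\subset\mathbb RC\setminus A_i$ consist of $4i+6$ points, an odd number on each slope and an even number on every other arc. Then $A_i\cup C$ has a non-singular separating perturbation $A_{i+1}$ which respects the orientations and satisfies $A_{i+1}\cap C=R$.*

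*At each old crossing, the upper half-branch turns along the higher adjacent arc, and the lower half-branch along the lower one. The new curve follows these arcs and changes sides at the points of $R$. The level of a point of $R$ is the height of the old arc containing it.*

*Proof.* Let $A_i=\{F=0\}$, and let $P$ be a product of $2i+3$ real linear forms cutting out $R$ on $C$. Take $qF+\tau P=0$ with $\tau$ small.

At a crossing of level $\lambda$, the oriented smoothing joins the two sectors where $\psi_{i+1}=\lambda$. This happens when $\tau P$ has there the sign of $qF$ in those sectors. The required sign changes when $\lambda$ changes by $1$. So it differs at two consecutive crossings exactly when they bound a slope, and the same is true of the sign of $P$. Thus one sign of $\tau$ works at all crossings, and (P) applies. ∎

We say that $A_i$ is in *standard position* with *band* $I=\{\alpha,\alpha+1,\dots,\beta\}$ if the following three conditions hold.

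* Going round $C$, we first meet, for $\lambda=\alpha,\dots,\beta$ in turn, crossings $x_0,\dots,x_{2n}$ of level $\lambda$. Here $n\ge0$ depends on $\lambda$, and the height rises at $x_0$. We then meet single crossings $y_\beta,\dots,y_\alpha$ of levels $\beta,\dots,\alpha$. For $1\le r\le n$, the peak $x_{2r-2}x_{2r-1}$ and the valley $x_{2r-1}x_{2r}$ together form a *token* of level $\lambda$. The first $f$ tokens of this level are called *new*, for some $f=f(\lambda)\ge0$.
* On the lower side, arcs of $A_i$ join the two ends of the valley of each token, and a *long arc* joins $x_0$ to $y_\lambda$.
* On the upper side, arcs of $A_i$ join the ends of the peak of each new token and the ends of the valley of every other token. A long arc joins $x_{2f}$ to $y_\lambda$.

Counting crossings, we see that the number of tokens is
$$n_i=2i+1-|I|.$$

A *schedule* consists of the following data.

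* Non-empty bands $I_i=\{\alpha_i,\dots,\beta_i\}\subset\frac{k-i}2+\mathbb Z$ for $i_0\le i\le k$, with $|\alpha_{i+1}-\alpha_i|=|\beta_{i+1}-\beta_i|=\frac12$. We say that stage $i<k$ has $n_i=2i+1-|I_i|$ *places*.
* Tokens filling all the places. A token lives through an interval of stages and occupies one place at each of them. Its level lies in the current band and drops by $\frac12$ at each step.

We allow one exception: a token living exactly at stages $k-2$ and $k-1$ may be declared *double*. It then occupies two places at stage $k-1$.

**Proposition 5.2.** *Let $A_{i_0}$ be in standard position with all its tokens new. For any schedule starting with its band and tokens, there is a separating curve $A_k$ whose components are those of $A_{i_0}$ disjoint from $C$, together with the following ones. (For each we give the level of one lift.)*

1. *For each token with first level $\lambda$ and last level $\lambda'$, two ovals of levels $\lceil\lambda\rceil$ and $\lfloor\lambda'\rfloor$. For a double token the levels are $\lambda+1$ and $\lambda-1$.*
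2. *A component of level $\lceil\beta_i\rceil$ whenever $\beta_{i+1}<\beta_i$, and one of level $\lfloor\alpha_i\rfloor$ whenever $\alpha_{i+1}>\alpha_i$.*
3. *A component of level $\lambda$ for each $\lambda\in I_k$.*

*Proof.* Suppose first that there are no double tokens, and give stage $k$ any $n_k$ new tokens. Let $A_i$ be in standard position. We choose $R$ as follows.

Let $\lambda\in I_{i+1}$, and suppose that $f$ tokens are to be born at level $\lambda$. Put $2f+1$ points on the ascending slope of height $\lambda$ and one point on the descending slope of that height. If $\lambda=\beta_i+\frac12$ or $\lambda=\alpha_i-\frac12$, put all $2f+2$ points on the top or bottom arc instead. Finally, put two points in the valley of each surviving token.

Then $|R|=2n_{i+1}+2|I_{i+1}|=4i+6$, and Lemma 5.1 applies. The new crossings are in the required order, the new tokens preceding the survivors at each level. We now follow the old arcs of level $\lambda$.

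*Upper side.* The ends of the peak of each token become joined. This closes one oval for each new token of $A_i$ and extends the long arc to $x_{2n}$. The long arc then continues to the new crossings $x_0$ and $y_{\lambda+1/2}$ of level $\lambda+\frac12$, or closes up if this level is not in $I_{i+1}$. The other arcs on this side join the ends of the valleys of the tokens of $A_{i+1}$, except for one new long arc if $\alpha_{i+1}<\alpha_i$. This is the picture required of a lower side.

*Lower side.* The arc at the valley of a token closes up if the token dies, and is extended to its new valley otherwise. The long arc continues to the new crossings $x_{2f}$ and $y_{\lambda-1/2}$ of level $\lambda-\frac12$, or closes up if this level is not in $I_{i+1}$. The other arcs join the ends of the peaks of the new tokens of $A_{i+1}$, except for one new long arc if $\beta_{i+1}>\beta_i$. This is the picture required of an upper side.

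So $A_{i+1}$ is in standard position, and the components closed during the process are those in items 1 and 2. At stage $k$ all tokens are new, so the arcs of each level form a single component. This gives item 3.

For a double token of first level $\lambda$, put two more points on its peak at stage $k-2$. The only effect on $A_{k-1}$ is that the first oval of this token crosses $C$ at two consecutive points, which have level $\lambda+\frac12$ and bound a peak.

At the last step take any $R$ allowed by Lemma 5.1, since the oriented isotopy type of the result does not depend on $R$. The smoothing at these two points closes one half of the oval into an oval of level $\lambda+1$. It inserts the other half into the branch that runs along $C$. The other components and their levels are unchanged. ∎

We use two kinds of initial curves.

**Example 5.3.** For $c\ge0$ and $0<\theta\ll1$, let $G_c$ be a small non-singular perturbation of
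$$z_2\prod_{r=1}^c\big(z_2^2-r\theta(z_0^2+z_1^2)\big)=0 .$$
Every real line through $(0:0:1)$ meets $G_c$ only in real points. So $G_c$ is separating and is oriented by the projection from this point. It crosses the disk of $C$ along $2c+1$ equally directed chords, of $\varphi$-levels $-c,\dots,c$.

The line $G_0$ is in standard position. For $c>0$, the only difference is that the long arcs outside $C$ join the crossings of $\varphi$-level $\lambda$ to those of $\varphi$-level $-\lambda$. If a schedule never closes these arcs, the proof above applies with one change: in item 3, the levels $\lambda$ and $-\lambda$, for $1\le\lambda\le c$, give one oval instead of two.

**Example 5.4.** Take the union of $C$ and the lines $z_2=2z_0$ and $2z_1=\pm z_0$. Choose halves of $C$ and of the first line that meet each other. By (P) and Lemma 3.1(b), the index of these two curves in the disk is $\pm\frac32$, say $\frac32$. Orient the other two lines so that the total index is $\frac32$ on the two caps they cut from the disk.

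Let $P$ be a product of five linear forms cutting $C$ at ten points on the arc of one cap. Perturb the union by $\tau(P+qP')$. The four real nodes on $C$ require the same sign, which fixes the sign of $\tau$. The cubic $P'$ is chosen to give the required signs at the three nodes off $C$. By (P) we obtain a separating quintic $Q$.

A half of $Q$ has positive genus because of the tube, so $l<6$. The caps give two ovals with $j=1$, so $l>2$ by Lemma 3.1(b). Hence $l=4$. By Bézout's theorem there is no nest, so $(a,b)=(2,3)$.

One oval of level $1$ crosses $C$ ten times. For even $k$ and $\varepsilon=1$, the curve $Q$ is in standard position with band $\{1\}$ and four new tokens. It has two components of each parity disjoint from $C$.

## 6. Construction of the curves (proof of Theorems 1.2 and 1.1)

A token living at a single integral stage is called a *singleton*. It gives two ovals of its own level. A non-double token with exactly one half-integral stage gives one oval of each parity of level.

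In all our schedules $n_i$ is non-decreasing. We may therefore arrange the places in *tracks*, each containing one place at every stage from some stage up to $k-1$.

The *basic schedule* starts from the line $G_0$. All its bands have one element, so $n_i=2i$, and $I_{i+1}=I_i-\frac12$ for integral $i<k$. The level at each integral stage $i>0$ may be given either parity, independently of the others. Every token has exactly one half-integral stage and dies there.

Items 2 and 3 of Proposition 5.2 give one component of each parity for each integral stage $i>0$, and one more of even level if $k$ is even. There are $\lfloor k^2/2\rfloor$ half-integral places. So we obtain $(a,b)=(a_0,N)$, where $a_0=N$ for odd $k$ and $a_0=N+1$ for even $k$.

Each of the $Z_0=\lfloor (k-1)^2/2\rfloor$ integral places can be split off as a singleton, and $a_0+N+2Z_0=g+1$. Splitting off all of them, with levels of the same parity, gives the two extreme admissible pairs with $a+b=g+1$.

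Now let $(a,b)$ be as in Theorem 1.2, and put $X=\max(a,b)$ and $Y=\min(a,b)$. Call an integer level *major* if it is congruent to $d$ mod $2$, and *minor* otherwise. We need $X$ major components and $Y=\lceil d/2\rceil$ minor ones.

### Case 1: $Y\ge N$

We need $(a-a_0)/2$ singletons of even level and $(b-N)/2$ of odd level, at most $Z_0-1$ in total. In particular, $k\ge3$.

Modify the basic schedule by taking $I_{k-3}=I_{k-1}=\{\lambda\}$ and $I_{k-2}=\{\lambda-\frac12,\lambda+\frac12\}$. The contribution of the bands is unchanged, and $Z_0-1$ integral places remain. The $2k-5$ places at stage $k-2$ accept singletons of both parities. Every earlier integral stage has at most $2k-8$ places.

Fill these earlier stages entirely with even singletons, one stage after another, as long as the required number is not exceeded. The even singletons still missing fit into stage $k-2$. All remaining integral places are then available for the odd ones.

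### Case 2: $Y<N\le X$

If $d$ is even, we add $1$ to all levels in our notation. Thus the major levels are always written as odd.

Call the bands $\{1\}$ and $\{\frac12\}$ *narrow*, and the bands $\{0,1\}$ and $\{-\frac12,\frac12\}$ *wide*. Take $I_i$ narrow for $i<k-2w$ and wide for $i\ge k-2w$. To begin with, let every token die at its first half-integral stage, at level $\frac12$. Let $X_0,Y_0$ be the resulting numbers of major and minor components, and let $Z$ be the number of integral places. We use the following schedules.

| | parities | initial curve | range | $(X_0,Y_0)$ |
|---|---|---|---|---|
| (i) | $k$ odd | $G_0$, $\varepsilon=(-1)^{d+1}$ | $0\le 2w\le k-1$ | $(N,\ N-2w)$ |
| (ii) | $k$ even, $d$ even | $G_0$ | $0\le 2w\le k-2$ | $(N+1,\ N-2w)$ |
| (iii) | $k$ even, $d$ odd | $Q$ | $0\le 2w\le k-4$ | $(N,\ N-1-2w)$ |
| (iv) | $k$ even, $d$ odd | $G_0$ | $I_0=\{0\}$, all other bands wide | $(N,\ N-k+1)$ |

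For $w=0$, rows (i) and (ii) have the counts of the basic schedule. Row (iii) has one component of each parity fewer than row (ii), since the first two steps of (ii) close three of each parity.

Increasing $w$ by $1$ removes one integral and one half-integral place. It also turns one minor component in item 2 into a major one. In row (iv), the bands give $k$ major components and one minor component, and there are $k(k-1)/2$ half-integral and $(k-1)(k-2)/2$ integral places. This verifies the table and shows that in every row
$$X_0-Y_0+2Z=(k-1)^2. \tag{8}$$

If $Y$ occurs as a value of $Y_0$ in a relevant row, take that schedule and put $p=0$. Otherwise take (i) or (ii) with the largest $w$, or (iv), and put $p=(Y_0-Y)/2>0$. In these three schedules $Y_0=H+1$, where $H$ is the number of half-integral places. So $p\le\lfloor H/2\rfloor$.

We introduce $p$ tokens of the following two kinds:

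* a *link*, with successive levels $\frac12,0,-\frac12$;
* a double token of first level $0$.

Each uses one integral and two half-integral places and gives two major ovals. It therefore lowers the number of minor components by $2$ and preserves the number of major ones.

To find room for these tokens, pair the consecutive half-integral places of each track, starting from its beginning. Each pair can carry a link. The last place is left over in the tracks of length $\equiv1,2\pmod4$.

The track lengths are $1,1,\dots,k-2,k-2,k-1$ in (i) and (iv). In (ii) they are $1,1,\dots,k-3,k-3,k-2,k-1,k-1$, and here (2) forces $k\ge4$. Match each track of length $2$ with one of length $1$, and match the longer tracks having a leftover place among themselves. At most one leftover place stays unmatched.

Each matched pair can carry a double token. For a pair of longer tracks, this leaves one *spare* place at stage $k-2$. We thus have $\lfloor H/2\rfloor$ possibilities. Use $p$ of them, in this order: links, then pairs of short tracks, then pairs of longer tracks.

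Each unused half-integral place gets a token of level $\frac12$. Each unused integral place that is not spare is followed in its track by a token starting at level $\frac12$. Give this place level $1$. We may either make it a major singleton or attach it to that token, which changes no count.

If spare places occur, replace $I_{k-2}$ by $\{-1,0\}$. Both neighbouring bands are wide, so the bands give the same numbers of major and minor components as before. By our order of choice, every unused place at stage $k-2$ now follows a link. Give it level $-1$. Again we may either make it a major singleton or attach it to that link without changing any count.

We obtain $Y$ minor and $X_0+2\sigma$ major components for every $\sigma$ with $0\le\sigma\le Z-p$. By (8), the largest value is $Y+(k-1)^2$. Since $X\ge N$, conditions (1) and (2) show that $X$ is among these values.

### Case 3: $N/d+20k\le X<N$

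Here $d\ge2$ and $k\ge40$. Put $\delta=d$ if $d\le k/5$. Otherwise choose $\delta\equiv d\pmod4$ with $k/5-4<\delta\le k/5$, so that $\delta>k/10$. In both cases
$$2\le\delta\le k/5,\qquad k^2/(2\delta)\le N/d+5k .$$
Put $u=k-\delta$. By (1), $u$ is congruent mod $4$ to $-k^2$ if $d$ is even, and to $-(k+1)^2$ if $d$ is odd. Hence $u\equiv0$ or $3\pmod 4$.

Start from $G_{\delta-1}$ with $\varepsilon=1$. For $i\ge\delta$ take
$$I_i=\{1-\delta,\dots,\delta\}\qquad\text{or}\qquad I_i=\{\tfrac12-\delta,\dots,\delta-\tfrac12\},$$
according to the type of the stage. The first step closes nothing. Each of the other $u$ steps closes one long arc, of level $\pm\delta$, so Example 5.3 applies. Item 3 gives one component for each of the levels $0,1,\dots,\delta$. Altogether the bands give $\lceil\delta/2\rceil$ minor components and at most $k$ major ones.

The tracks have lengths $1,1,\dots,u-1,u-1,u$, and there are $u^2$ places. We first fill a few of them by tokens giving only major ovals.

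* The four tracks of lengths $1$ and $2$ are filled by two double tokens of first level $\delta-1$.
* The other tracks of length $\equiv1,2\pmod4$ come in pairs of equal length. In each pair, fill the last two stages by one such double token and one singleton of level $\delta$.
* If the unfilled part of a track now has length $\equiv3\pmod4$, fill its first three places by a token of first level $\delta-\frac12$.

For each group of four consecutive lengths this uses at most $8$ tokens and $20$ places, and for the first group only $4$ tokens and $12$ places. So we have used at most $2u$ tokens and $5u$ places.

The rest splits into $M$ *blocks* of four consecutive places, each starting at an integral stage. Since $u\ge4k/5$ and $k\ge40$,
$$N\le u^2-5u\le4M\le u^2 .$$

A block can be filled so as to give $2\xi$ major and $2\eta$ minor ovals, for any $\xi,\eta\in\{0,1,2\}$ not both zero. To see this, cut it into tokens of lengths $4$, $1+3$, $1+1+2$ or $1+1+1+1$ when $\xi+\eta=1,2,3,4$ respectively. A token with one half-integral stage gives one oval of each kind. Any other token gives two ovals of the same kind, and both kinds are available because $\delta\ge2$. In addition, a single token of first level $\delta$ can cover up to $\delta$ consecutive blocks, and it gives just two major ovals.

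The number $Y-\lceil\delta/2\rceil=(d-\delta)/2$ is even and at most $4M$. Write it as $2\sum\eta$, where $\eta\in\{1,2\}$ on an initial segment (possibly empty) of the blocks of each track and $\eta=0$ on the other blocks. Fill the former blocks with $\xi=0$. Cover the latter by as few tokens of first level $\delta$ as possible. We then have exactly $Y$ minor components, and the number of major ones is at most
$$k+4u+2\Big(\frac M\delta+2u\Big)\le 9k+\frac{k^2}{2\delta}\le \frac Nd+14k<X .$$

Now cut the long tokens at the boundaries of blocks, one cut at a time, restarting the second piece at level $\delta$. After that, raise the values of $\xi$ one at a time until all equal $2$. Each move adds two major ovals and preserves the number of minor ones. At the end there are at least $4M>X$ major ovals. By (1), all the intermediate numbers have the parity of $X$, so one of them equals $X$. This proves Theorem 1.2. ∎

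*End of the proof of Theorem 1.1.* Let $Y$ be one of the rounded bounds in (4), and put $X=l+1-Y$.

Let $l>N$. Then $\rho<1$, so either $Y\le2$ or $3\le Y\le N-s+1$. In the first case $X\ge N$. In the second case
$$X\ge g-N-s\ge g-2N+2=(k-1)^2+1 .$$
This gives $X\ge N$ for $k\ge4$, and also for $k=3$, where $X$ is even. For $k=2$ the pairs in question are $(a,b)=(2,3)$ and $(4,3)$. So in every case the pair is admissible and $\max(a,b)\ge N$. It is realized by Theorem 1.2 if $l<g$, and by the basic schedule with singletons if $l=g$.

Finally, let $k^{3/2}\le l\le N$ with $k$ large. Then $N-s\le0$ and $\rho\le2N/l$. So the pair is admissible, and $Y=\lceil d/2\rceil$ with $d=O(\sqrt k)$. Theorem 1.2 realizes it unless
$$N/d\le l+1-\lceil d/2\rceil<N/d+20k .$$
This excludes at most $20k$ values of $l$ for each $d$, hence $O(k^{3/2})$ values in all. ∎
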